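\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\LogSch}{\mathbf{LogSch}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

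\title[Uniqueness of minimal logarithmic morphisms]{A necessary and sufficient condition for the uniqueness of minimal logarithmic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the proper, integral, geometrically reduced logarithmic schemes from which a minimal morphism, to an arbitrary target, is determined by its underlying morphism and its type. For flat families of such domains, the space of logarithmic morphisms maps to the functor of types by an affine monomorphism and is unramified over the space of underlying morphisms. For every other domain, some target gives a fiber of positive dimension. In both cases we compute the fibers explicitly. Generic triviality of the relative characteristic monoid turns out to be neither necessary nor sufficient. We also characterize uniqueness for nonreduced domains.
\end{abstract}

\maketitle

\section{Introduction}
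\label{sec:intro}

The stable logarithmic maps of Chen~\cite{Chen}, Abramovich--Chen~\cite{AC}, and Gross--Siebert~\cite{GS}, and the more general morphisms studied by Wise~\cite{minimal}, are parameterized by spaces whose points are the \emph{minimal} morphisms. A minimal morphism has an underlying morphism of schemes and a discrete invariant, its \emph{type}. In~\cite{unique}, Wise gave a criterion on the domain for these two data to determine it, namely that the relative characteristic monoid be generically trivial.\footnote{We refer to the arXiv version of~\cite{unique}. Its Theorem~1.1 is printed with the word ``trivial'', while its Theorem~2.2 and the application to curves have ``generically trivial'' or an equivalent.} Together with~\cite{ACMW}, he used this to prove that the space of stable logarithmic maps is finite over the space of stable maps. Uniqueness statements in more special situations are due to Moriwaki~\cite{Moriwaki}, for semistable schemes, and to Ranganathan~\cite[Proposition~3.6.3]{Ranganathan}, for rational curves in toric varieties.

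We find the exact condition on the domain, and show that it implies much more than injectivity on points. By a \emph{geometric logarithmic point} we mean the spectrum of an algebraically closed field with a fine logarithmic structure.

\begin{definition} \label{def:faithful}
Let $X$ be a fine logarithmic scheme, of finite type and integral \cite[Definition~(4.3)]{Kato} over a geometric logarithmic point $S$. A sheaf of ideals $K \subset \ol M_X$ is \emph{coherent} if it is generated, \'etale-locally, by finitely many sections. It is \emph{null} if its preimage in $M_X$ maps to zero in $\cO_X$. The ideal $\fm$ generated by the nonzero elements of $\ol M_S$ is coherent and null. We call $X$ \emph{faithful} over $S$ if every coherent null ideal is contained in $\fm$.
\end{definition}

In the language of~\cite{Ogus}, the only coherent idealized structures on a faithful $X$ are those forced by the base. Proposition~\ref{prop:vertices} translates the condition into combinatorics.

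\begin{theorem} \label{thm:main}
Let $\pi : X \to S$ be a proper, flat, finitely presented, integral morphism of fine logarithmic schemes with reduced geometric fibers. The following are equivalent.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{main:faithful} Every geometric fiber of $\pi$ is faithful.
\item \label{main:mono} For every fine logarithmic $S$-scheme $Y$, the functor $\Hom_{\LogSch/S}(X,Y)$ is representable, relative to $\Hom_{\Sch/\ul S}(\ul X, \ul Y)$, by algebraic spaces with fine logarithmic structures, and in the factorization
\[
\ul{\Hom}_{\LogSch/S}(X,Y) \to \mathscr T \to \Hom_{\Sch/\ul S}(\ul X, \ul Y)
\]
through the functor of types, the first arrow is an affine monomorphism of finite presentation and the composition is unramified.
\item \label{main:inj} For every such $Y$, there is at most one minimal morphism, up to isomorphism, over each geometric point of $\mathscr T$.
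\item \label{main:qf} For every such $Y$, there are only finitely many minimal morphisms, up to isomorphism, over each geometric point of $\mathscr T$.
\end{enumerate}
\end{theorem}

By~\cite{Rydh}, the composition in~\ref{main:mono} therefore factors as a closed immersion followed by an \'etale map. The monomorphism to $\mathscr T$ itself need not be an immersion, even for curves (Section~\ref{sec:families}). The representability in~\ref{main:mono} is proved directly, without appeal to~\cite{minimal}.

The theorem rests on a calculation that does not require faithfulness: each nonempty geometric fiber over $\mathscr T$ is $\Spec k[Q]/(I)$, for an explicit fine monoid $Q$ and an explicit ideal $I \subset Q$ (Theorem~\ref{thm:fiber}). This decides uniqueness for each individual target and type.

\begin{corollary} \label{cor:examples}
Let $\pi$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}[label=\textup{(\alph*)}]
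\item The conditions of the theorem hold if $\pi$ is logarithmically flat, in particular if it is strict or logarithmically smooth. Thus the stack of stable logarithmic maps to any fine target, formed in the category of fine logarithmic schemes, is unramified over the stack of stable maps.
\item If $M_S$ is trivial, the conditions hold if and only if each connected component of each geometric fiber contains a point where $M_X$ is trivial.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Proposition~\ref{prop:flat} for (a), applying it to the universal prestable curve for the last assertion. Use Proposition~\ref{prop:vertices} for (b).
\end{proof}

By (b), generic triviality of the relative characteristic monoid is not necessary: take two lines in $\mathbf P^2$, with the restriction of the divisorial logarithmic structure defined by one of them. It is not sufficient either. Section~\ref{sec:example} gives a domain with underlying scheme $\mathbf P^1$, strict away from one point, for which a fiber is $\mathbf A^1$. So \cite[Theorem~2.2]{unique} requires a correction, although by (a) its conclusions for strict domains and for logarithmic curves are unaffected.

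In Section~\ref{sec:nonreduced} we characterize property~\ref{main:inj} without assuming that the fibers are reduced. We do not prove an analogue of~\ref{main:mono} in that generality.

Several ingredients come from earlier work. The monoid $Q$ is the one constructed in~\cite{minimal}, an unsaturated generalization of the basic monoid of~\cite{GS}. The idea of comparing two morphisms by a homomorphism to $\cO_X^\ast$, and of proving with valuations that this homomorphism is constant, is from~\cite{unique}, as is the idea that $Q$ should be generated by contributions from the strict locus.

\subsection*{Conventions and notation}

We mostly follow~\cite{unique}. An underline denotes the underlying space and an overline the characteristic monoid. Monoids are written additively, with structure maps $\exp : M \to \cO$ and $\log : \cO^\ast \to M$. For $e \in \ol M$, the function $\exp(e)$ is defined up to a unit. Logarithmic structures are fine, and sheaves are taken in the \'etale topology. Stalks are taken at geometric points, and a specialization of $y$ to $x$ induces a \emph{generization map} $F_x \to F_y$. Geometric fibers carry the restricted logarithmic structures. Algebraic spaces are not assumed to be quasiseparated.

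\section{A preliminary reduction}
\label{sec:reduction}

Since the assertions are relative to $\Hom_{\Sch/\ul S}(\ul X, \ul Y)$, we may fix $f : \ul X \to \ul Y$, after which only $M = f^\ast M_Y$ matters. So let $\pi : X \to S$ be proper and integral, and let $M$ be a fine logarithmic structure on $\ul X$ with a morphism $\pi^\ast M_S \to M$. Every such $M$ occurs, with $Y = (\ul X, M)$.

For a fine logarithmic $S$-scheme $T = (\ul T, N)$, write $N_X$ for the logarithmic structure of $X_T$. By integrality, $X_T$ has underlying scheme $\ul X \times_{\ul S} \ul T$. Let $H(T)$ be the set of morphisms of logarithmic structures $\varphi : M|_{\ul X_T} \to N_X$ under $M_S$.

Let $\ol M_{X/S}$ be the image of $\ol M_X$ in $\ol M_X^\gp / \pi^{-1} \ol M_S^\gp$. The points where it vanishes are called \emph{strict}; they form an open set. A \emph{type} is a homomorphism
\[
u : \ol M \to \ol M_{X/S}
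\]
that kills $\pi^{-1} \ol M_S$. Types on the base changes of $\ul X$ form a functor $\mathscr T$ on $\ul S$-schemes.\footnote{In~\cite{unique} a type is a homomorphism of the associated groups. Those that do not preserve the monoids do not come from any morphism.} As $\ol M_{X/S}$ commutes with base change, each $\varphi \in H(T)$ has a type. We write $H_u \subset H$ for the subfunctor of morphisms of type $u$.

When $S$ is a geometric logarithmic point with field $k$, let $\mathscr P_u$ be the category of pairs $(N, \varphi)$, where $N$ is a fine logarithmic structure on $\Spec k$ under $M_S$ and $\varphi \in H_u(\Spec k, N)$. Its morphisms are the compatible maps $N \to N'$. An object is \emph{minimal} if it is initial in its connected component; compare~\cite{Gillam}. If $H_u$ is representable, the connected components, and the minimal objects up to isomorphism, correspond to the $k$-points of $\ul H_u$.

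Theorem~\ref{thm:main} follows from four statements.

\begin{theorem} \label{thm:types}
The functor $\mathscr T$ is a subfunctor of an algebraic space $\mathscr C$ that is \'etale over~$\ul S$.
\end{theorem}

\begin{theorem} \label{thm:converse}
Let $S$ be a geometric logarithmic point. If $X$ is not faithful, there are $M$ and $u$ for which $\mathscr P_u$ has infinitely many connected components.
\end{theorem}

\begin{theorem} \label{thm:fiber}
Let $S$ be a geometric logarithmic point with field $k$, let $\ul X$ be reduced, and suppose $\mathscr P_u$ is not empty. Let $Q$ and $I$ be as in Section~\ref{sec:monoid}. Then $H_u$ is represented by $\Spec k[Q]/(I)$, with the logarithmic structure associated to $Q$. If $X$ is faithful then $I = Q \smallsetminus \{0\}$, so that $\ul H_u = \Spec k$.
\end{theorem}

\begin{theorem} \label{thm:affine}
Suppose $\pi$ is flat and finitely presented, with reduced and faithful geometric fibers. Let $\mathscr C$ be the space constructed in Section~\ref{sec:types}. There is an open subspace $\mathscr C^\circ \subset \mathscr C$ containing $\mathscr T$ such that $H$ is represented by a fine logarithmic algebraic space that is affine and of finite presentation over $\mathscr C^\circ$.
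\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume~\ref{main:faithful}. By Theorems~\ref{thm:affine} and~\ref{thm:fiber}, the map $\ul H \to \mathscr C^\circ$ is affine and of finite presentation, and each geometric fiber is empty or a reduced point. It is therefore a monomorphism \cite[17.2.6]{EGA}, and in particular unramified. Since $\mathscr C^\circ$ is \'etale, $\ul H$ is unramified over $\ul S$. Since $\ul H = \ul H \times_{\mathscr C^\circ} \mathscr T$, we obtain~\ref{main:mono}.

The implications \ref{main:mono}$\Rightarrow$\ref{main:inj}$\Rightarrow$\ref{main:qf} are clear. If a geometric fiber $X_s$ is not faithful, choose $M$ and $u$ on $X_s$ by Theorem~\ref{thm:converse}, and regard $Y = (\ul X_s, M)$ as a logarithmic $S$-scheme. By Theorem~\ref{thm:fiber}, each component of $\mathscr P_u$ contains a minimal object, so~\ref{main:qf} fails.
\end{proof}

We will use integrality in the following form. Let $x$ be a geometric point of $X$ and put $P = \ol M_{S,\pi(x)}$. Call $e \in \ol M_{X,x}$ \emph{primitive} if it is not in the ideal generated by $P \smallsetminus \{0\}$. The monoids are fine and sharp and $P \to \ol M_{X,x}$ is local, so every element can be written $p + e$ with $p \in P$ and $e$ primitive. The criterion of \cite[Proposition~(4.1)]{Kato} shows that this expression is unique. Hence $P^\gp \to \ol M_{X,x}^\gp$ is injective, and each element of $\ol M_{X/S,x}$ has exactly one primitive lift. For an integral monoid $L$ under $P$, the pushout $L \oplus_P \ol M_{X,x}$ is integral, and for $l \in L^\gp$ and $e$ primitive we have
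\begin{equation} \label{eqn:primitive}
l + e \in L \oplus_P \ol M_{X,x} \quad \Longleftrightarrow \quad l \in L .
\end{equation}
In particular, $\pi^\ast N^\gp$ is the kernel of the map from $N_X^\gp$ to the pullback of $\ol M_{X/S}^\gp$.

\section{Types}
\label{sec:types}

A type on a fiber need not extend to a neighborhood, but its graph does. For a sheaf of monoids $G$ on $\ul X$, let $\Sub(G)$ be the sheaf of those subsheaves of monoids of $G$ that are \emph{of finite type}, meaning locally generated by finitely many sections.

\begin{lemma} \label{lem:sub}
The functor $\ul T \mapsto \Gamma(\ul X_T, \Sub(G|_{\ul X_T}))$ is representable by an algebraic space \'etale over $\ul S$. In particular, a submonoid of finite type on a geometric fiber $\ul X_s$ extends over an \'etale neighborhood of $s$, and two extensions agree over a smaller neighborhood.
\end{lemma}
\begin{proof}
Finitely many elements of a stalk $G_x$ extend to a neighborhood of $x$. If two submonoids of finite type have the same stalk at $x$, then near $x$ each contains the generators of the other. So $\Sub(G)_x$ is the set of finitely generated submonoids of $G_x$, and the formation of $\Sub(G)$ commutes with pullback. By proper base change for sheaves of sets \cite[XII, Th\'eor\`eme~5.1~(i)]{SGA4}, the functor is represented by the espace \'etal\'e of $\pi_\ast \Sub(G)$.
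\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
Let $\mathscr C$ be the space of Lemma~\ref{lem:sub} for $G = \ol M \times \ol M_{X/S}$, and send a type to its graph.
\end{proof}

\begin{remark}
We use $\mathscr C$ because $\mathscr T$ is not always an \'etale algebraic space, contrary to \cite[Theorem~2.1]{unique}. Let $S = \mathbf A^1$ with the trivial logarithmic structure and $\ul X = \mathbf P^1 \times \mathbf A^1$. Let $M_X$ and $M$ be divisorial along $\{0\} \times \mathbf A^1$ and along the diagonal, respectively. The isomorphism $\ol M \simeq \ol M_X$ on the fiber over $0$ extends over no \'etale neighborhood of $0$.
\end{remark}

\section{Faithful domains}
\label{sec:faithful}

In Sections~\ref{sec:faithful}--\ref{sec:fibers}, $S$ is a geometric logarithmic point with field $k$ and characteristic monoid $P$. The first lemma is standard; compare \cite[II.2.6]{Ogus}.

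\begin{lemma} \label{lem:coherent}
A family of ideals $K_x \subset \ol M_{X,x}$, indexed by the geometric points of $X$, is the family of stalks of a coherent ideal if and only if every generization map carries $K_x$ onto~$K_y$.
\end{lemma}
\begin{proof}
The condition is necessary because the generization maps of $\ol M_X$ are surjective. Conversely, extend a finite set of generators of $K_x$ to an affine \'etale neighborhood $U$ on which $M_X$ has a chart. The chart divides $U$ into finitely many strata on which $\ol M_X$ is constant. Shrink $U$ so that every irreducible component of every stratum has $x$ in its closure. For any $y$ in $U$, there is then a point $z$ in the stratum of $y$ that specializes in $U$ to both $x$ and $y$. Our sections generate $K_z$. They generate $K_y$ as well, since $\ol M_{X,y} \to \ol M_{X,z}$ is bijective.
\end{proof}

Call a face $F \subset \ol M_{X,x}$ \emph{primitive} if $F \cap P = 0$. The face generated by $e$ is primitive exactly when all multiples of $e$ are primitive. A generization map $\ol M_{X,x} \to \ol M_{X,y}$ is the quotient by a primitive face $G$. Taking preimages identifies the primitive faces at $y$ with the primitive faces at $x$ that contain $G$, and this preserves maximality. Consider the pairs $(x,F)$ with $F$ a maximal primitive face at $x$, modulo the equivalence relation generated by these identifications. We call the classes \emph{vertices}, and call a vertex \emph{realized} if it contains a pair $(y, 0)$.

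The maximal primitive faces at $x$ index the irreducible components of the local model $\Spec k[\ol M_{X,x}]/(\fm_x)$. A vertex is thus realized when the corresponding component is seen generically somewhere on $X$.

\begin{proposition} \label{prop:vertices}
If $\ul X$ is reduced, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $X$ is faithful;
\item multiples of primitive elements are primitive, and every vertex is realized;
\item for each coherent ideal $K \not\subset \fm$, there is a strict point $y$ with $0 \in K_y$.
\end{enumerate}
If $P = 0$, they hold if and only if every connected component of $X$ contains a strict point.
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Let $v$ be either an unrealized vertex or the empty set. Let $K_x$ consist of those $e \in \ol M_{X,x}$ for which the face generated by $e$ either is not primitive or belongs to $v$. This is an ideal, because the faces in $v$ are maximal among primitive faces. Suppose $\ol M_{X,x} \to \ol M_{X,y}$ is the quotient by the face generated by $g$. The image of $e$ lies in $K_y$ if and only if $e + g \in K_x$. So $K_x$ maps onto $K_y$, and $K$ is coherent. No $K_y$ contains $0$, so $\exp(K)$ vanishes at every point, and $K$ is null because $\ul X$ is reduced. Therefore $K$ contains no primitive element. For $v = \varnothing$ this is the first assertion of (b). For $v \neq \varnothing$ it is a contradiction, since $K$ contains any element that generates a face in $v$.

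(b)$\Rightarrow$(c). Some $K_x$ contains a primitive element, and this lies in a maximal primitive face $F$. Since the generization maps of $K$ are surjective, the condition $K_x \cap F \neq \varnothing$ depends only on the vertex of $(x,F)$. That vertex contains a pair $(y,0)$, so $0 \in K_y$. As $0$ is a maximal primitive face, $\ol M_{X,y}$ has no nonzero primitive element, and $y$ is strict.

(c)$\Rightarrow$(a). An ideal containing $0$ at some point is not null.

If $P = 0$, all elements are primitive and the only maximal primitive face at $x$ is $\ol M_{X,x}$. The vertices are then the connected components of $X$.
\end{proof}

\begin{proposition} \label{prop:flat}
If $X$ is logarithmically flat over $S$, then $\exp(e) \neq 0$ in $\cO_{X,x}$ for every primitive $e \in \ol M_{X,x}$. In particular, $X$ is faithful.
\end{proposition}
\begin{proof}
The question is fppf-local. By the definition of logarithmic flatness \cite[IV.4.1]{Ogus}, we may assume there is a chart $P' \to C$ of $\pi$ by fine monoids such that $\ul X$ is flat over $B = k \otimes_{k[P']} k[C]$. After localizing the monoids and shrinking $X$, we have $P'/P'^\ast = P$ and $C/C^\ast = \ol M_{X,x}$. Then $B$ is the quotient of $k \otimes_{k[P'^\ast]} k[C]$ by the monomials coming from $P' \smallsetminus P'^\ast$. It is graded by $\ol M_{X,x}$, and for primitive $e$ the piece $B_e$ is free of rank one over $B_0$, generated by a monomial lifting $e$. An element of $B$ that annihilates this monomial has no component of degree zero, so it vanishes at $x$. The monomial is therefore nonzero in the local ring of $B$ at the image of $x$, and by faithful flatness it is nonzero in $\cO_{X,x}$.
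\end{proof}

\section{The monoid of a type}
\label{sec:monoid}

Fix a type $u$. Following~\cite{minimal}, form the sheaf
\[
\ol R = \ol M^\gp \times_{\ol M_{X/S}^\gp} \ol M_X^\gp .
\]
A section $(m,e)$ should be thought of as the difference $\ol\varphi(m) - e$, which comes from the base whenever $\varphi$ has type $u$. The sheaf $\ol R$ is an extension of $\ol M^\gp$ by the constant sheaf $0 \times P^\gp$. Let $\ol R^+$ be the preimage of $\ol M$. Both $\ol R$ and $\ol R^+$ are locally quotients of constant sheaves, so their generization maps are surjective.

Let $\Lambda$ be the universal abelian group equipped with a homomorphism $P^\gp \to \Lambda$ and a homomorphism $\rho$ from $\ol R$ to the constant sheaf $\Lambda$ such that
\[
\rho(p,p') = p - p' \qquad (p,p' \in P^\gp).
\]
Explicitly, $\Lambda$ is generated by $P^\gp$ and the groups $\ol R(U)$, for connected affine \'etale $U \to \ul X$, subject to these relations and to the identification of each section with its restrictions. For $m \in \ol M_x$, let $e_x(m)$ be the primitive lift of $u(m)$, and put
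\[
r_x(m) = \rho(m, e_x(m)) \in \Lambda .
\]

\begin{definition}
The monoid $Q \subset \Lambda$ is generated by the image of $P$ and all of the $r_x(m)$. The ideal $I \subset Q$ is generated by the image of $P \smallsetminus \{0\}$ and the elements $r_x(m) = \rho(m,0)$ with $m \neq 0$ and $u(m) = 0$.
\end{definition}

\begin{lemma}
The monoid $Q$ is fine and $Q^\gp = \Lambda$.
\end{lemma}
\begin{proof}
The group $\ol R_x$ is generated by $0 \times P^\gp$ and the pairs $(m, e_x(m))$, so $Q^\gp = \Lambda$. Given $x$, choose a connected \'etale neighborhood $U$ on which $\ol M$ is generated by finitely many sections $m_i$ and the pairs $(m_i, e_x(m_i))$ extend to sections $(m_i, e_i)$ of $\ol R$ with $e_i \in \ol M_X(U)$. For $y$ in $U$ and $m = \sum n_i m_i \in \ol M_y$, we have $\sum n_i e_i = e_y(m) + p$ with $p \in P$. Hence $r_y(m) = p + \sum n_i r_x(m_i)$. Finitely many such $U$ cover $X$.
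\end{proof}

The next lemma is the point at which faithfulness enters.

\begin{lemma} \label{lem:generators}
Suppose $X$ is faithful, and let $r = r_x(m)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \label{gen:reduced} If $\ul X$ is reduced, then $r = \rho(m',0)$ for some strict point $y$ and some $m' \in \ol M_y$.
\item \label{gen:general} In general, $r = r_y(m') + p$ for some $y$, $m' \in \ol M_y$, and $p \in P$, where either $p \neq 0$ or $\exp e_y(m') \neq 0$ in $\cO_{X,y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each geometric point $y$, define an ideal
\[
J_y = \bigl\{ e \in \ol M_{X,y} : e - e' \in \ol M_{X,y} \text{ for some } (m',e') \in \ol R^+_y \text{ with } \rho(m',e') = r \bigr\} .
\]
Consider a generization map $\ol M_{X,y} \to \ol M_{X,z}$, the quotient by a face $G$. It carries $J_y$ into $J_z$. Given $e \in J_z$ with witness $(m',e')$, lift $e$ to $\tilde e \in \ol M_{X,y}$ and lift the witness to $(\tilde m', \tilde e') \in \ol R^+_y$. The value of $\rho$ is unchanged, and $\tilde e - \tilde e' \in \ol M_{X,y} + G^\gp$. So $\tilde e + g \in J_y$ for some $g \in G$, and this element lifts $e$. By Lemma~\ref{lem:coherent}, $J$ is a coherent ideal. It contains $e_x(m)$, so it is not contained in $\fm$.

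If $\ul X$ is reduced, Proposition~\ref{prop:vertices} gives a strict point $y$ with $0 \in J_y$. The witness has the form $(m', -p)$ with $p \in P$, and $r = \rho(m' + p, 0)$. This proves~\ref{gen:reduced}.

In general $J$ is not null, so some $e \in J_y$ has $\exp(e) \neq 0$. Such an $e$ is primitive. Write its witness as $(m', e_y(m') - p)$ with $p \in P^\gp$, so that $r = r_y(m') + p$ and $e + p \in e_y(m') + \ol M_{X,y}$. By~\eqref{eqn:primitive}, $p \in P$. If $p = 0$, then $\exp e_y(m')$ divides $\exp(e)$ and is nonzero.
\end{proof}

\section{Counterexamples: unfaithful domains}
\label{sec:example}

Let $S$ be the standard logarithmic point, with generator $\delta$. Let $\ul X = \mathbf P^1$, with coordinate $z$. Make $X$ strict over $S$ away from $z = 0$, and on $z \neq \infty$ give it the chart
\[
\NN a \oplus \NN b, \qquad \exp(a) = z, \quad \exp(b) = 0, \quad \delta = a + b .
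\]
This is one branch of a logarithmic node, the motivating example of a punctured curve in~\cite{ACGS}. It is proper, reduced, and integral over $S$, and $\ol M_{X/S}$ is supported at one point. It is not faithful, because $b$ and $\delta$ generate a coherent null ideal.

Let $Y$ be the product of $S$ with the blowup of $\mathbf P^2$ at a point, the latter having the divisorial logarithmic structure of the exceptional curve $E$. Let $f$ be an isomorphism of $\ul X$ with $E$. Then $M$ is freely generated over $\pi^\ast M_S$ by a section $m_0$ on $z \neq \infty$ and by $m_\infty = m_0 + \log z$ on $z \neq 0$, and $\exp$ vanishes on both. For each $\lambda \in k^\ast$, the formulas
\[
\varphi_\lambda(m_0) = b + \log\lambda, \qquad \varphi_\lambda(m_\infty) = \delta + \log\lambda
\]
define a morphism $X \to Y$ over $f$. All of these have the same type $u$.

Write $m$ for the common class of $m_0$ and $m_\infty$. The sheaf $\ol R$ is constant, with basis $(\delta,0)$, $(0,\delta)$, $(m,b)$. So $\Lambda$ is free on $\delta$ and $r = \rho(m,b)$. We have $r_0(jm) = jr$ at the origin and $r_y(jm) = j(r + \delta)$ elsewhere. Hence $Q = \NN\delta \oplus \NN r$ and $I$ is generated by $\delta$. By Theorem~\ref{thm:fiber}, $\ul H_u = \mathbf A^1$. The map $Q \to P$ induced by $\varphi_\lambda$ kills $r$, so the assertion of~\cite{unique} that fails here is Lemma~7.1. The strict locus contributes $r + \delta$ to $Q$, but does not contribute $r$.

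A Rees construction produces the same behavior from any coherent null ideal.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $K \not\subset \fm$ be a coherent null ideal, with preimage $\tilde K \subset M_X$. Let $M \subset M_X \times \NN$ be the subsheaf of monoids generated by $M_X \times \{0\}$ and $\tilde K \times \{1\}$, and put $\exp(e,j) = \exp(e)$. This vanishes for $j > 0$, so $M$ is a logarithmic structure under $\pi^\ast M_S$.

To see that $M$ is fine, choose locally a fine chart $C \to M_X$ and elements $c_1, \ldots, c_l \in C$ generating $K$. Let $C' \subset C \times \NN$ be generated by $C \times \{0\}$ and the $(c_i,1)$. If $F \subset C$ is the face of elements invertible at $y$, the corresponding face of $C'$ is $F \times \{0\}$. The quotient of $C'$ by this face is the submonoid of $\ol M_{X,y} \times \NN$ generated by $\ol M_{X,y} \times \{0\}$ and the images of the $(c_i,1)$, which is $\ol M_y$. So $C' \to M$ is a chart.

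For $\lambda \in k^\ast$, define $\varphi_\lambda(e,j) = e + j \log\lambda$. Because $K$ is null, this is a morphism of logarithmic structures $M \to M_X$. Its type $u$ does not depend on $\lambda$. Fix $e \in \tilde K_x$ with primitive class. For any $(N,\varphi) \in \mathscr P_u$, it follows from~\eqref{eqn:primitive} that $\varphi(e,1) = e + n$ for a unique $n \in (\pi^\ast N)_x$. The germ $\exp(n) \in \cO_{X,x}$ is constant on connected components of $\mathscr P_u$, and for $\varphi_\lambda$ it equals $\lambda$.
\end{proof}

\section{Units}
\label{sec:units}

The first part of the following lemma is a variant of \cite[Theorem~8.1]{unique}. The second extends it to arbitrary, possibly nonreduced, parameter schemes.

\begin{lemma} \label{lem:units}
Let $\ul X$ be reduced and proper over $k$, and let $E$ be a sheaf of sets on $\ul X$ that is locally a quotient of a constant sheaf.
\begin{enumerate}[label=\textup{(\roman*)}]
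\item \label{units:k} Every morphism $h : E \to \cO_X$ factors through the constant sheaf $k$.
\item \label{units:T} Let $(\ul T, N)$ be a fine logarithmic scheme over $k$, and let $g : \ul X_T \to \ul X$ be the projection. Every morphism $h : E \to g_\ast \pi^\ast N^\gp$ factors uniquely through the constant sheaf $\Gamma(\ul T, N^\gp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{units:k} Since $\ul X$ is reduced, it suffices to show that for a geometric generic point $\eta : \Spec L \to \ul X$ and $\xi \in E_\eta$, the value $h(\xi) \in L$ lies in $k$. If not, it is transcendental, so there is a valuation ring $V$ of $L$ containing $k$ but not $h(\xi)$. By properness, $\eta$ extends to $\Spec V$. As $L$ is algebraically closed, $V$ is strictly henselian. So $\Spec V$ lifts to an \'etale $U \to \ul X$ on which $E$ is a quotient of a constant sheaf. Then $\xi$ comes from $E(U)$, and $h(\xi) \in V$, a contradiction.

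\ref{units:T} Every nonempty \'etale $U \to \ul X$ has a $k$-point, which gives uniqueness. The question is therefore \'etale-local on $\ul T$. If $U$ is connected, the projection $U_T \to \ul T$ has a section and connected geometric fibers, so each section of $\pi^{-1} \ol N^\gp$ over $U_T$ comes from $\ul T$. Thus $h$ induces a map from $E$ to the constant sheaf $\Gamma(\ul T, \ol N^\gp)$. Its fibers are again locally quotients of constant sheaves, so we may assume it takes a single value. Localizing, we may assume that $\ul T = \Spec A$ and that this value lifts to $n \in \Gamma(\ul T, N^\gp)$. Now $h - n$ takes values in $g_\ast \cO^\ast_{X_T} \subset \cO_X \otimes_k A$. Apply~\ref{units:k} to each of its coordinates in a $k$-basis of $A$.
\end{proof}

\section{The fiber over a type}
\label{sec:fibers}

We do not yet assume that $\ul X$ is reduced. Fix $(N_0, \varphi_0) \in \mathscr P_u$. Since $k^\ast$ is divisible, we can choose a retraction $\chi : N_0^\gp \to k^\ast$. It splits $M_S$ as $P \times k^\ast$, and extends to a retraction $\pi^\ast N_0^\gp \to \cO_X^\ast$. Let $R \subset M^\gp \times M_X^\gp$ be the preimage of $\ol R$, and define
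\[
\theta : R \to \cO_X^\ast, \qquad \theta(m,e) = \chi(\varphi_0(m) - e) .
\]
Then $\theta(p + \log v, p' + \log v') = v/v'$ for $p,p' \in P^\gp$ and $v,v' \in \cO_X^\ast$. For $T = (\ul T, N)$ over $S$ and $\varphi \in H_u(T)$, the formula
\[
h_\varphi(\ol m, \ol e) = \varphi(m) - e - \log\theta(m,e)
\]
therefore defines a homomorphism $h_\varphi : \ol R \to g_\ast \pi^\ast N^\gp$ with $h_\varphi(p,p') = p - p'$. Call $\varphi$ \emph{untwisted} if $h_\varphi$ factors through the constant sheaf $\Gamma(\ul T, N^\gp)$. In that case $h_\varphi = \mu \circ \rho$ for a unique $\mu : \Lambda \to \Gamma(\ul T, N^\gp)$ under $P$, and
\begin{equation} \label{eqn:formula}
\varphi(m) = e + \log\theta(m,e) + \mu\rho(\ol m, \ol e) \qquad \text{for all } (m,e) \in R .
\end{equation}
Taking $\ol e$ primitive and using~\eqref{eqn:primitive}, we see that $\mu(Q) \subset \Gamma(\ul T, N)$. The morphism $\varphi_0$ is untwisted, because $h_{\varphi_0}$ takes values in the constant sheaf $\ker\chi$. Let $\mu_0$ be the corresponding homomorphism and put $c = \exp \circ \mu_0 : Q \to k$.

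\begin{lemma} \label{lem:untwisted}
Formula~\eqref{eqn:formula} gives a bijection, natural in $T$, between the untwisted $\varphi \in H_u(T)$ and the homomorphisms $\mu : Q \to \Gamma(\ul T, N)$ under $P$ such that
\begin{equation} \label{eqn:condition}
\exp \mu(r_x(m)) = c(r_x(m)) \quad \text{whenever $m \in \ol M_x$ and $\exp e_x(m) \neq 0$ in $\cO_{X,x}$.}
\end{equation}
\end{lemma}
\begin{proof}
Let $\mu : Q \to \Gamma(\ul T, N)$ be any homomorphism under $P$, and extend it to $\Lambda = Q^\gp$. The right side of~\eqref{eqn:formula} is unchanged when a section of $\pi^\ast M_S^\gp$ is added to $e$. So it defines a homomorphism $\varphi : g^{-1} M \to N_X^\gp$, compatible with $M_S$ and with $u$. Choosing $\ol e$ primitive shows that $\varphi$ takes values in $N_X$. It remains to prove that $\varphi$ commutes with $\exp$ if and only if~\eqref{eqn:condition} holds.

Let $m \in M_x$, let $e$ lift $e_x(\ol m)$, and put $r = r_x(\ol m)$. Formula~\eqref{eqn:formula} for $\varphi_0$ gives $\exp(m) = \exp(e)\, \theta(m,e)\, c(r)$. Hence the equation $\exp\varphi(m) = \exp(m)$, at the points of $\ul X_T$ over $x$, reads
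\[
\exp(e) \cdot w = 0, \qquad \text{where } w = \exp\mu(r) - c(r) \in \Gamma(\ul T, \cO_T) .
\]
On a product of $k$-schemes, the ideal generated by $\exp(e) \cdot w$ is the external tensor product of the ideals generated by $\exp(e)$ and $w$. Its support is the product of their supports. So the equation holds at all points over $x$ exactly when $w = 0$ or $\exp(e) = 0$ in $\cO_{X,x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fiber}]
Now $\ul X$ is reduced, so every $\varphi$ is untwisted by Lemma~\ref{lem:units}~\ref{units:T}. If $\exp e_x(m) \neq 0$, then $\exp e_x(m)$ is invertible at some generization $y$ of $x$, and $r_x(m) = \rho(m',0)$, where $m'$ is the image of $m$ in $\ol M_y$. The elements of $Q$ appearing in~\eqref{eqn:condition} are thus exactly the $\rho(m',0)$ with $m' \in \ol M_y$ and $u(m') = 0$. For $m' = 0$ the condition is empty. For $m' \neq 0$, the class of $\mu_0\rho(m',0)$ is $\ol\varphi_0(m') \neq 0$, so $c(\rho(m',0)) = 0$. Since $\exp\mu$ always vanishes on $P \smallsetminus \{0\}$, condition~\eqref{eqn:condition} says that $\exp\mu$ vanishes on $I$. Such homomorphisms $\mu$ are the $S$-morphisms from $T$ to $\Spec k[Q]/(I)$.

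If $X$ is faithful, Lemma~\ref{lem:generators}~\ref{gen:reduced} shows that each of the defining generators of $Q$ is zero or lies in $I$. Moreover $0 \notin I$, because $c$ vanishes on $I$. Therefore $I = Q \smallsetminus \{0\}$.
\end{proof}

\begin{remark}
The dimension of $\ul H_u$ is the largest rank of a face of $Q$ disjoint from $I$. If $P = 0$ and $X = Y$ is the standard logarithmic point, then $Q = \NN$, and $I$ is empty when $u \neq 0$. This recovers the affine lines in the space of logarithmic points of~\cite{ACGM}, discussed in \cite[Section~6]{unique}.
\end{remark}

\section{Families}
\label{sec:families}

Let $S$ be arbitrary again, and let $\pi$ be as in Theorem~\ref{thm:affine}. We will show that the minimal logarithmic structure is generated by the restrictions of $M$ to finitely many sections of the strict locus. Once those restrictions have been mapped to the base, the remaining data form a Weil restriction.

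Fix a geometric point $s$ of $S$. To \emph{shrink} $S$ is to replace it by an \'etale neighborhood of $s$. By properness, a family of \'etale maps covering $X_s$ covers $X$ after shrinking. The smooth locus of $\ul X \to \ul S$ is dense in $X_s$. Hence the points of $X_s$ that lie on a section of $\ul X \to \ul S$, after shrinking, are dense. The same holds for any scheme \'etale over $\ul X$.

A \emph{good neighborhood} of a geometric point $x$ of $X_s$ consists of an \'etale neighborhood $S'$ of $s$ and an \'etale neighborhood $U \to \ul X_{S'}$ of $x$ whose geometric fibers over $S'$ are nonempty and connected.

\begin{lemma} \label{lem:good}
Good neighborhoods are cofinal among the \'etale neighborhoods of $x$.
\end{lemma}
\begin{proof}
Let $U$ be an \'etale neighborhood of $x$, with $U$ and $\ul S$ affine. After shrinking, there is a section of $U \to \ul S$ through the connected component of $U_s$ containing $x$. For a flat, finitely presented morphism with geometrically reduced fibers, the union of the connected components of the fibers that meet a given section is open (\cite[15.6.5]{EGA}, \cite[Tag~055R]{Stacks}). This union is a good neighborhood.
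\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Affine morphisms and fine logarithmic structures satisfy \'etale descent. It is therefore enough to prove that $H \to \mathscr C$ is representable, affine, and finitely presented over an \'etale neighborhood of each geometric point $s$ of $\mathscr C$ that lies in $\mathscr T$. We then let $\mathscr C^\circ$ be the union of the images of these neighborhoods.

Replace $S$ by an \'etale neighborhood of $s$ in $\mathscr C$. We now have a submonoid $\gamma \subset \ol M \times \ol M_{X/S}$ of finite type whose restriction to $X_s$ is the graph of a type $u$. We must represent, after shrinking, the functor $H_\gamma$ of morphisms whose type has graph the pullback of $\gamma$. Let $P$, $\Lambda$, $\rho$, and $Q$ be attached to $X_s$ and $u$ as in Section~\ref{sec:monoid}. We extend $\ol R$ to $X$ as the preimage of $\gamma^\gp$ in $\ol M^\gp \times \ol M_X^\gp$.

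\smallskip\noindent\emph{Step 1: sections.}
By Lemma~\ref{lem:generators}~\ref{gen:reduced}, there are strict points $y_1, \ldots, y_n$ of $X_s$ such that the homomorphism
\[
Q_0 = P \oplus \bigoplus_i \ol M_{y_i} \to Q,
\]
given on $\ol M_{y_i}$ by $m \mapsto \rho(m,0)$, is surjective. As $\rho$ is locally constant, we may move the $y_i$ and shrink $S$ so that $y_i$ lies on a section $\sigma_i$ contained in the strict locus. Fine monoids are finitely presented, so after further shrinking the identity maps of the stalks extend to surjections $P \to \ol M_S$ and $\ol M_{y_i} \to \sigma_i^{-1} \ol M$ from constant sheaves.

Let $G$ be the product of the $(\ul S, \sigma_i^\ast M)$ in the category of fine logarithmic $S$-schemes. Its underlying scheme is a finitely presented closed subscheme of $\ul S$. For $T = (\ul T, N)$, a point of $G(T)$ is a family of morphisms $\beta_i : \sigma_i^\ast M|_T \to N$ under $M_S$. It induces a homomorphism $Q_0 \to \Gamma(\ul T, \ol N)$. Let $B \subset G$ be the subfunctor where this factors through a homomorphism
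\[
q : Q \to \Gamma(\ul T, \ol N) .
\]
The condition is that finitely many pairs of sections of $\ol M_G$ become equal. Locally, such a pair lifts to elements $a,a'$ of a chart $C$, and its equality is represented by the base change of $\Spec \ZZ[C + \ZZ(a - a')] \to \Spec \ZZ[C]$. So $B$ is a fine logarithmic scheme, affine and of finite presentation over $S$.

Since $\sigma_i$ lies in the strict locus, $\sigma_i^\ast N_X = N$. We obtain an evaluation map $H_\gamma \to G$ by taking $\beta_i = \sigma_i^\ast \varphi$.

\smallskip\noindent\emph{Step 2: the expected map of characteristic monoids.}
On $X_s$, the formula $m \mapsto \rho(m,e) + e$ is independent of the lift $e$ of $u(m)$. It defines a homomorphism $\ol M \to Q \oplus_P \ol M_X$, given on stalks by $m \mapsto r_x(m) + e_x(m)$. By Lemma~\ref{lem:sub}, after shrinking, its graph extends to a submonoid of finite type
\[
\Psi \subset \ol M \times (Q \oplus_P \ol M_X)
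\]
on $X$. The following statements hold along $X_s$, hence on $X$ after shrinking:
\begin{enumerate}[label=(\alph*)]
\item the image of $\Psi$ in $\ol M \times \ol M_{X/S}$ is $\gamma$;
\item \'etale-locally there are a fine chart $C \to M$ and a homomorphism $\psi : C \to Q \oplus_P \ol M_X$ such that $\Psi$ is the image of $C$;
\item $\Psi$ contains $(p,p)$ for $p \in P$, and $\sigma_i^{-1}\Psi$ contains $(m, \rho(m,0))$ for $m \in \ol M_{y_i}$.
\end{enumerate}
For $T \to B$, the map $q$ induces a homomorphism $q_X$ from the pullback of $Q \oplus_P \ol M_X$ to $\ol N_X$. We say that a morphism of logarithmic structures $\varphi : M|_{\ul X_T} \to N_X$ \emph{follows} $\Psi$ if the graph of $\ol\varphi$ is $(\mathrm{id} \times q_X)(\Psi)$. In terms of (b), this means $\ol\varphi(\ol a) = q_X\psi(a)$ for all $a \in C$.

\smallskip\noindent\emph{Step 3: after shrinking, every $\varphi \in H_\gamma(T)$ has its evaluation in $B$ and follows $\Psi$.}
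Both assertions can be checked on stalks. So it suffices to consider pairs $(T,\varphi)$ with $T$ a geometric logarithmic point; call these \emph{tests}. For an \'etale neighborhood $S'$ of $s$, let $A(S')$ be the product of the groups $\ol N^\gp$ over all tests over $S'$ (in a fixed universe). Put $A = \varinjlim A(S')$. An equality in $A$ is then an equality that holds for all tests over some neighborhood of~$s$.

Let $x$ be a geometric point of $X_s$ and let $(m,e) \in \ol R_x$. Extend $(m,e)$ to a good neighborhood $U \to \ul X_{S'}$. For each test over $S'$, the difference $\ol\varphi(m) - e$ is a section of the constant sheaf $\ol N^\gp$ on the connected scheme $U_T$. It is thus an element of $\ol N^\gp$. These elements define a class in $A$, which by Lemma~\ref{lem:good} is independent of the choices and additive in $(m,e)$. The class is locally constant in $x$, since $U$ is a good neighborhood of every point of $U_s$. The class of $(p,p')$ is $p - p'$. By the universal property of $\Lambda$, the class of $(m,e)$ is $d\rho(m,e)$ for a homomorphism $d : \Lambda \to A$ under $P$.

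For $m \in \ol M_{y_i}$, the class $d\rho(m,0)$ is that of $\sigma_i^\ast \ol\varphi(m)$, because after shrinking $\sigma_i$ lifts to any given neighborhood of $y_i$. So the homomorphism $Q_0 \to A$ defined by evaluation is the composition $Q_0 \to Q \xrightarrow{d} A$. The finitely many relations that present $Q$ as a quotient of $Q_0$ therefore hold for all tests after shrinking. This is the first assertion. It also shows that for $r \in Q$, the class of $q(r)$ in $A$ is $d(r)$.

Now take $x$ in $X_s$, and $C$ and $\psi$ as in (b) near $x$. Let $a$ be one of finitely many generators of $C$, with image $m \in \ol M_x$. The germ of $\psi(a)$ is $r_x(m) + e_x(m)$. The classes of $\ol\varphi(m) - e_x(m)$ and of $q(r_x(m))$ are both $d(r_x(m))$. Hence $x$ has a good neighborhood on which $\ol\varphi(\ol a) = q_X\psi(a)$ for all generators $a$ and all tests. Finitely many such neighborhoods cover $X_s$, and they cover $X$ after shrinking. This is the second assertion.

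By Step~3 and (a), the fiber of $H_\gamma \to B$ over $T \to B$ is the set of morphisms of logarithmic structures $\varphi : M|_{\ul X_T} \to N_X$ such that
\begin{equation} \label{eqn:three}
\varphi \text{ follows } \Psi, \qquad \varphi \text{ is compatible with } M_S, \qquad \sigma_i^\ast\varphi = \beta_i \text{ for all } i .
\end{equation}
By (c), the first condition implies the other two on the level of characteristic monoids.

\smallskip\noindent\emph{Step 4: the set \eqref{eqn:three} depends only on $\ul T \to \ul B$.}
Let $N'$ be the pullback of $M_B$ to $\ul T$, with its map to $N$. As for any morphism of integral logarithmic structures,
\[
N'_X = \ol N'_X \times_{\ol N_X} N_X \qquad \text{and} \qquad N' = \ol N' \times_{\ol N} N .
\]
Locally, a morphism that follows $\Psi$ is a homomorphism $C \to N_X$ that lifts $q_X\psi$ and commutes with $\exp$. The first fiber product shows that it lifts uniquely to a morphism to $N'_X$ that follows $\Psi$. The other two conditions of~\eqref{eqn:three} hold for the lift on characteristic monoids. By the two fiber products, they hold for the lift if and only if they hold for $\varphi$.

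\smallskip\noindent\emph{Step 5: representability.}
It remains to represent~\eqref{eqn:three} on strict $B$-schemes. The argument is that of \cite[Lemma~2.12]{GS} and \cite[Section~2]{minimal}. For a scheme $V$ over $\ul X_B$, let $Z(V)$ be the set of morphisms $M|_V \to M_{X_B}|_V$ that follow $\Psi$ and are compatible with $M_S$. Locally, choose generators $a_1, \ldots, a_l$ of $C$ and lifts $n_j \in M_{X_B}$ of $q_X\psi(a_j)$. A point of $Z$ sends $a_j$ to $n_j + \log v_j$ for some unit $v_j$. The relations of $C$, compatibility with $\exp$, and compatibility with local generators of $M_S$ are finitely many equations in the $v_j$. So $Z$ is locally a finitely presented closed subscheme of $\mathbf G_m^l$, and it is affine and of finite presentation over $\ul X_B$.

The Weil restriction of an affine morphism along a proper, flat, finitely presented morphism is affine \cite[Theorem~2.3~(i)]{HR}. The Weil restriction of $Z$ to $\ul B$ is also of finite presentation, since its functor is limit preserving. In it, the conditions $\sigma_i^\ast\varphi = \beta_i$ locally require finitely many units to equal $1$. They define a finitely presented closed subscheme. With the logarithmic structure pulled back from $B$, this subscheme represents $H_\gamma$.
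\end{proof}

\begin{remark}
The monomorphism $\ul H \to \mathscr T$ need not be an immersion. Let $\ul X$ be a nodal curve over $\ul S = \Spec k[[t]]$ with regular total space and smooth generic fiber, whose special fiber consists of two smooth rational curves $C_1$, $C_2$ meeting twice. Use the logarithmic structures pulled back from the stack of prestable curves. At the $i$th node we have $a_i + b_i = \delta_i$, where $\exp(a_i)$ is a local equation of $C_2$ and $\exp(\delta_i)$ is a uniformizer. Let $M$ be obtained from $\pi^\ast M_S$ by adjoining a free generator $m$ of the characteristic monoid, whose lifts are the local generators of $\cO(-2C_2)$ and have $\exp$ equal to zero. Let $u(m)$ be $a_1$ at the first node and $3a_2$ at the second.

The generic fiber of $H_u$ is nonempty, since $\cO(-2C_2)$ is trivial there. Over the closed point take $\ol N = \NN\ell \oplus \NN n$, with $\delta_1 = 3\ell$ and $\delta_2 = \ell$. Then $a_1$ and $3a_2$ glue to a section $\beta$ of $\ol N_X$. Its torsor has degrees $(-4,4)$, as does $\cO(-2C_2)$. Rescaling the image of $\delta_1$ in $N$ changes the gluing of this torsor at the first node arbitrarily, so we can make the two isomorphic. Then $m \mapsto n + \beta$ lifts to a morphism, and the special fiber is nonempty too. But $\ul H_u \to \ul S$ has no section: the type forces $\delta_1 = 3\delta_2$ in $\ol N$, whereas $t$ and $t^3$ generate different ideals. A surjective immersion onto a reduced scheme would be an isomorphism.
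\end{remark}

\section{Nonreduced domains}
\label{sec:nonreduced}

Without reducedness, Lemma~\ref{lem:units} can fail. Its failure is the only further obstruction to uniqueness. Let $S$ be a geometric logarithmic point with field $k$, let $X$ be proper and integral over $S$, and let $\mathcal N \subset \cO_X$ be the nilradical. Consider the following condition on~$X$:
\begin{enumerate}
\item[(U)] If $M_1$ is a fine logarithmic structure on $\ul X$ that admits a morphism to $N_X$, for some fine logarithmic structure $N$ on $\Spec k$ under $M_S$, then every homomorphism $\ol M_1 \to 1 + \mathcal N$ is trivial.
\end{enumerate}

\begin{theorem} \label{thm:nonreduced}
If $X$ is faithful and satisfies \textup{(U)}, then for all $M$ and $u$ the category $\mathscr P_u$ is empty or has an initial object. Otherwise, $\mathscr P_u$ is disconnected for some $M$ and $u$.
\end{theorem}
\begin{proof}
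Suppose $X$ is faithful and satisfies (U), and that $\mathscr P_u$ is nonempty. Use the notation of Section~\ref{sec:fibers}. Given $(N,\varphi) \in \mathscr P_u$, a splitting of $N^\gp$ gives $\pi^\ast N^\gp = \ol N^\gp \times \cO_X^\ast$. Consider the second component of $h_\varphi$. By Lemma~\ref{lem:units}~\ref{units:k} on $\ul X_{\mathrm{red}}$, it is the product of a homomorphism $\ol R \to k^\ast$ and a homomorphism $\ol R \to 1 + \mathcal N$. The latter is trivial on $0 \times P^\gp$, so it factors through $\ol M^\gp$, and it is trivial by (U). Thus $\varphi$ is untwisted.

Let $\mu$ correspond to $\varphi$ under Lemma~\ref{lem:untwisted}. Write a generator $r_x(m)$ of $Q$ as $r_y(m') + p$, as in Lemma~\ref{lem:generators}~\ref{gen:general}. If $p \neq 0$, both $\exp\mu$ and $c$ vanish on it. If $p = 0$, they agree on it by~\eqref{eqn:condition}. They also agree on $P$, so~\eqref{eqn:condition} is equivalent to $\exp\mu = c$. Hence the logarithmic structure associated to $c : Q \to k$ gives an initial object of $\mathscr P_u$.

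If $X$ is not faithful, apply Theorem~\ref{thm:converse}. Finally, suppose (U) fails, with $\psi : M_1 \to N_X$ and a nontrivial $\epsilon : \ol M_1 \to 1 + \mathcal N$. For a local section $a$ of $M_1$, the function $\epsilon(\ol a) - 1$ is zero where $\exp(a)$ is invertible. Applying this to the generators of finitely many charts on affine schemes covering $X$, we find $n \geq 1$ such that
\[
\exp(a)^n \, \epsilon(\ol a) = \exp(a)^n
\]
for all $a$. Let $M_2 \subset \ol M_1 \times M_1$ consist of the pairs $(\alpha, b)$ with $\ol b = n\alpha$, and put $\exp(\alpha,b) = \exp(b)$. This is a logarithmic structure with characteristic monoid $\ol M_1$. It is fine, since $a \mapsto (\ol a, na)$ turns charts of $M_1$ into charts of $M_2$. By the choice of $n$, both
\[
(\alpha,b) \mapsto \psi(b) \qquad \text{and} \qquad (\alpha,b) \mapsto \psi(b) + \log\epsilon(\alpha)
\]
are morphisms of logarithmic structures. They give two objects of the same type $u$ for $M = \pi^\ast M_S \oplus_{\cO_X^\ast} M_2$. To any object $(N,\varphi)$ of $\mathscr P_u$, attach the homomorphism
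\[
R \to \pi^\ast N^\gp / N^\gp = \cO_X^\ast / k^\ast, \qquad (m,e) \mapsto \varphi(m) - e .
\]
It is constant on connected components of $\mathscr P_u$. Its values on our two objects differ by $\epsilon$, and $1 + \mathcal N$ injects into $\cO_X^\ast/k^\ast$. So the two objects lie in different components.
\end{proof}

\begin{corollary}
Suppose $X$ is strict over $S$. Then every nonempty $\mathscr P_u$, for every $M$, has an initial object if and only if $\Gamma(X', \cO_{X'}) = k$ for every connected $X'$ finite and \'etale over $\ul X$.
\end{corollary}
\begin{proof}
A strict $X$ is faithful, so we must compare the stated condition with (U). If $M_1$ maps to $N_X = \pi^\ast N$, no generization map of $\ol M_1$ kills a nonzero element. So $\ol M_1$ is locally constant. A fine sharp monoid has finitely many automorphisms, so $\ol M_1$ becomes constant on a finite \'etale cover. The stated condition therefore implies (U).

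Conversely, if $\Gamma(X', \cO_{X'}) \neq k$, this finite local $k$-algebra contains a nonzero nilpotent $\nu$. Let $\ol M_1$ be the sheaf of monoids freely generated by the sheaf of sections of $X'$. Put $M_1 = \ol M_1 \times \cO_X^\ast$, with $\exp$ vanishing on nonunits. Sending every generator to a fixed nonunit of a suitable $N$ gives a morphism $M_1 \to N_X$. The function $1 + \nu$ defines a nontrivial homomorphism $\ol M_1 \to 1 + \mathcal N$.
\end{proof}

For example, with strict logarithmic structures, uniqueness holds for a double line in $\mathbf P^2$ and fails for $\Spec k[\nu]/(\nu^2)$.

\end{document}
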